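\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathscr H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wn}[1]{\|#1\|_*}

\title{Controllability of a Heat--Beam Interaction System by a Force\\ on the Beam Alone, with Optimal Cost for Every Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the heat equation in a periodic channel, coupled at the boundary with a beam whose structural damping is $\alpha$. Badra, Dard\'e and Zongo proved null-controllability for $\alpha>0$ with two controls, at a cost doubly exponential in $\alpha^{-2}+\alpha^{2/3}$. We prove that one control, on any subset of the beam of positive measure, suffices in every time $T>0$ and for every $\alpha\ge0$. For $T\le1+\alpha$ the cost is at most $C\sqrt{1+\alpha}\,e^{C(1+\alpha)/T}$, and we prove a lower bound of the same form. The upper bound extends to open control sets on the wall of any smooth planar domain or of a periodic channel of any dimension. For other walls, it holds under the geometric control condition or when $\alpha$ is bounded below.
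\end{abstract}

\tableofcontents

\section{Introduction and main results}

A viscous fluid bounded by an elastic wall, such as blood in an artery, is usually modelled by the Navier--Stokes equations coupled with a beam equation. Badra, Dard\'e and Zongo \cite{BDZ} consider a linear version of this model, in which the heat equation stands for the fluid. They bring it to rest in any time with one control in the fluid and one on the beam, provided that the beam is damped. We show that neither the fluid control nor the damping is needed, and we determine how the cost depends on the time and on the damping.

Let $\overline\Omega$ be a smooth, compact, connected Riemannian manifold with boundary, of dimension $d+1\ge2$. The wall $\Gamma_1$ is a connected component of $\partial\Omega$. We set $\Gamma_0=\partial\Omega\setminus\Gamma_1$ and $L=-\Delta_{\Gamma_1}$. The main example is the \emph{channel}
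\[
\Omega=\T^d\times(0,1),\qquad \Gamma_1=\T^d\times\{1\},\qquad \T=\R/2\pi\Z .
\]
For $\alpha\ge0$, $\omega\subset\Omega$ and $J\subset\Gamma_1$, we consider
\begin{equation}\label{sys}
\begin{cases}
\partial_tw-\Delta w=\mathbf 1_\omega g&\text{in }(0,T)\times\Omega,\\
w=0&\text{on }(0,T)\times\Gamma_0,\\
w=\partial_t\zeta&\text{on }(0,T)\times\Gamma_1,\\
\partial_t^2\zeta+\alpha(1+L)\partial_t\zeta+(1+L^2)\zeta=-\partial_nw+\mathbf 1_Jh&\text{on }(0,T)\times\Gamma_1 .
\end{cases}
\end{equation}
The state $(w,\zeta,\partial_t\zeta)$ belongs to $\HH=L^2(\Omega)\times H^2(\Gamma_1)\times L^2(\Gamma_1)$. The system of \cite{BDZ} is \eqref{sys} in the channel with $d=1$ and $\alpha>0$.

\subsection{Control problem}

\begin{definition}
The cost $C_{T,\alpha}(\omega,J)\in(0,\infty]$ is the least $C$ such that every initial state of norm one in $\HH$ can be driven to zero at time $T$ by controls with $\|g\|_{L^2}^2+\|h\|_{L^2}^2\le C^2$. The system is null-controllable at time $T$ if the cost is finite.
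\end{definition}

The choice $\omega=\emptyset$ means that the fluid is not controlled. We write $T_\alpha=T/(1+\alpha)$.

\begin{theorem}\label{main}
Let $\Omega$ be the channel.
\begin{enumerate}
\item[(i)] Let $J$ be measurable with positive measure if $d=1$, and nonempty and open if $d\ge2$. There are $c,C>0$ such that, for all $T>0$ and all $\alpha\ge0$,
\begin{equation}\label{upper}
C_{T,\alpha}(\emptyset,J)\le C\sqrt{1+\alpha}\,\exp\Big(\frac C{T_\alpha}-cT_\alpha\Big).
\end{equation}
\item[(ii)] Let $\omega$ and $J$ be measurable, with $\Gamma_1\not\subset\overline\omega\cup\overline J$. There are $c,C>0$ such that, for all $T>0$ and all $\alpha\ge0$,
\[
C_{T,\alpha}(\omega,J)\ge c\sqrt{1+\alpha}\,\exp\Big(\frac c{T_\alpha}-CT_\alpha\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=1$, $\alpha>0$, and $\omega$, $J$ both nonempty and open, the bound in \cite{BDZ} is
\[
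C_{T,\alpha}(\omega,J)\le C\exp\Big(e^{C\max(\alpha^{-2},\alpha^{2/3})}\Big(1+\frac1T\Big)\Big).
\]
Part (i) shows that the cost does not blow up as $\alpha\to0$ and is only exponential as $\alpha\to\infty$. By part (ii), the bound \eqref{upper} is optimal up to the values of $c$ and $C$, even if a fluid control is added.
\end{remark}

\subsection{Further results -- curved walls}

An open set $J\subset\Gamma_1$ satisfies the \emph{geometric control condition} (GCC) if it meets every maximal geodesic of $\Gamma_1$. When $d=1$, every nonempty open set does.

\begin{theorem}\label{curved}
Let $\Omega$ be arbitrary and let $J\subset\Gamma_1$ be nonempty and open.
\begin{enumerate}
\item[(a)] For each $\alpha_0>0$, the bound \eqref{upper} holds uniformly in $T>0$ and $\alpha\ge\alpha_0$.
\item[(b)] If $J$ satisfies GCC, it holds uniformly in $T>0$ and $\alpha\ge0$.
\end{enumerate}
\end{theorem}

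We prove a matching lower bound only in the channel. Theorem \ref{main} shows that GCC is not necessary in (b), but it cannot simply be removed.

\begin{proposition}\label{sphere}
Let $\Omega=\mathbb S^2\times(0,1)$, $\Gamma_1=\mathbb S^2\times\{1\}$, and let $\overline J$ be disjoint from the equator. Then $C_{T,0}(\emptyset,J)=\infty$ for small $T$.
\end{proposition}

\subsection{Interpolation inequality for the adjoint system}

Set $\eps=1/(1+\alpha)$ and take $1+\alpha$ as the unit of time. The adjoint system becomes
\begin{equation}\label{adj}
\begin{cases}
\eps\partial_tu=\Delta u\ \text{ in }\Omega,\qquad u|_{\Gamma_0}=0,\qquad u|_{\Gamma_1}=v:=\eps\partial_t\eta,\\
\eps^2\partial_t^2\eta+(1-\eps)(1+L)\partial_t\eta+(1+L^2)\eta=-\partial_nu\ \text{ on }\Gamma_1,
\end{cases}
\end{equation}
with state $U=(u,\eta,v)\in\HH$. All our upper bounds follow from the next estimate.

\begin{theorem}\label{interp}
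Under the assumptions of Theorem \ref{main}(i) or of either part of Theorem \ref{curved}, there are $C>0$ and $\theta\in(0,1)$, independent of $\alpha$, such that for $0<T\le1$ the solutions of \eqref{adj} on $[-2T,T]$ satisfy
\begin{equation}\label{holder}
\|U(T)\|_\HH\le e^{C/T}\|\eta\|_{L^2((-T,T)\times J)}^\theta\|U(-2T)\|_\HH^{1-\theta}.
\end{equation}
\end{theorem}

To prove it, we multiply $U$ by a Gaussian in time and separate low and high time frequencies. For low frequencies, a Carleman estimate holds uniformly in $\alpha\ge0$, and the coupling is a small term in it. High frequencies are exponentially small if $\alpha$ is bounded below. For small $\alpha$ they have to be observed, which we do by turning them into solutions of a wave equation on $\Gamma_1$.

\subsection{Scientific context}

Besides \cite{BDZ}, the closest works are those of Buffe and Takahashi. They treat the Navier--Stokes system coupled with a beam for $\alpha=1$, using two controls in \cite{BT23} and a fluid control only in \cite{BT25}. A model with a heat equation on the wall is studied in \cite{BT22}. All these results use a control inside the fluid. Our results concern the linear model \eqref{sys}, and we make no claim for the Navier--Stokes system. For the damped beam without fluid, see \cite{Mi06,Mitra,AEI,AE}. Badra and Takahashi \cite{BaT} found that a viscous fluid gives Gevrey regularity to an undamped beam. Proposition \ref{res} is a version of this for \eqref{sys}, uniform in $\alpha$.

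Several of our tools are borrowed. The weights are of Fursikov--Imanuvilov type \cite{FI}. Carleman estimates for low time frequencies go back to Robbiano \cite{Ro} and Tataru \cite{Ta}. Factoring the beam operator into two heat operators is a known device, discussed in \cite{BDZ}. The control of plates under GCC is due to Lebeau \cite{Le}, and Miller \cite{Mi04} obtained its cost by transmutation to the wave equation. On tori we use Nazarov's inequality \cite{Na} and an induction over rational subspaces, an idea familiar from Schr\"odinger observability \cite{AM}; see also \cite{Ja,LY} on that problem. We pass from $\eta$ to $\partial_t\eta$ as in \cite{BT23,BDZ}, and we conclude by the telescoping method of \cite{Mi10,PW}.

\medskip
Section \ref{s2} contains the functional setting and the resolvent estimates. Section \ref{s3} proves the Carleman estimate and deduces Theorem \ref{interp} for curved walls from a high-frequency estimate. Section \ref{s4} derives the upper bounds from Theorem \ref{interp}. Section \ref{s5} proves the high-frequency estimate and treats the channel. Section \ref{s6} proves the lower bounds.

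\section{Functional setting}\label{s2}

\paragraph{Notation.}
Constants $c,C>0$, and those implicit in $\lesssim$, depend only on the geometry, on the control sets and, in case (a), on $\alpha_0$. Functions are complex valued. Norms without index are those of $L^2$ or $\HH$, or operator norms. We write $\langle\tau\rangle=(1+\tau^2)^{1/2}$.

\medskip
Let $B=(1+L^2)^{1/2}$ and $\|U\|^2=\|u\|^2+\|B\eta\|^2+\|v\|^2$. Let $\HH^m=H^m(\Omega)\times H^{m+2}(\Gamma_1)\times H^m(\Gamma_1)$. On $\mathcal D(\cA)=\{U\in\HH^2:u|_{\Gamma_0}=0,\ u|_{\Gamma_1}=v\}$, define
\[
\cA U=\big(\Delta u,\ v,\ -B^2\eta-\alpha(1+L)v-\partial_nu\big),\qquad A=\eps^{-1}\cA .
\]
System \eqref{adj} is $U'=AU$. Green's formula gives
\begin{equation}\label{diss}
\re(\cA U,U)=-\|\nabla u\|^2-\alpha\|v\|_{H^1}^2 .
\end{equation}
The equation $AU=(f_1,f_2,f_3)$ is solved successively by
\[
v=\eps f_2,\qquad \Delta u=\eps f_1,\qquad B^2\eta=-\eps f_3-(1-\eps)(1+L)f_2-\partial_nu .
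\]
Hence, by elliptic regularity,
\begin{equation}\label{inv}
A^{-1}:\HH^m\to\HH^{m+2}\quad\text{is bounded uniformly in $\alpha\ge0$, for each $m\ge0$.}
\end{equation}
So $A$ has compact resolvent and generates a contraction semigroup. It has no imaginary eigenvalue. Indeed, if $\cA U=i\tau U$ with $\tau\neq0$, then $\nabla u=0$ by \eqref{diss}, so $i\tau u=0$, and then $v=\eta=0$.

Let $\mathcal J=\operatorname{diag}(-1,1,-1)$. The operator $\mathcal J\cA$ is symmetric and onto, hence self-adjoint, so $\cA^*=\mathcal J\cA\mathcal J$. Let $K_T$ be the best constant in
\begin{equation}\label{obs}
\|U(T)\|^2\le K_T^2\Big(\|\eps^{-1}u\|_{L^2((0,T)\times\omega)}^2+\|\partial_t\eta\|^2_{L^2((0,T)\times J)}\Big)
\end{equation}
for solutions of \eqref{adj}. Duality \cite[Section 11.2]{TW} and the change of time unit give
\begin{equation}\label{dual}
C_{T,\alpha}(\omega,J)=\sqrt{1+\alpha}\;K_{T_\alpha}.
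\end{equation}

\begin{lemma}\label{ell}
Let $\tau\in\R$, $k=\langle\tau\rangle^{1/2}$ and $\Lambda=(1+i\tau+L)^{1/2}$. If $u\in H^2(\Omega)$, $(i\tau-\Delta)u=f$, $u|_{\Gamma_0}=0$ and $u|_{\Gamma_1}=v$, then
\[
\|u\|\lesssim k^{-2}\|f\|+k^{-1/2}\|v\|,\qquad
\|\partial_nu-\Lambda v\|_{L^2(\Gamma_1)}\lesssim k^{-1/2}\|f\|+k^{-1}\|\Lambda v\| .
\]
\end{lemma}

\begin{proof}
For $y\in H^2\cap H^1_0$, the spectral theorem and the trace inequality $\|\partial_ny\|^2\lesssim\|y\|_{H^1}\|y\|_{H^2}$ give
\begin{equation}\label{dir}
k^2\|y\|+\|y\|_{H^2}+k^{1/2}\|\partial_ny\|\lesssim\|(\pm i\tau-\Delta)y\| .
\end{equation}
If $(-i\tau-\Delta)y=u$, then $\|u\|^2=(f,y)-(v,\partial_ny)$. This proves the first bound.

Let $\rho$ be the distance to $\Gamma_1$. In normal coordinates, $\Delta=\partial_\rho^2-L+\rho Q_2+Q_1$, with $Q_l$ of order $l$. Put $\tilde u=\chi(\rho)e^{-\rho\Lambda}v$, where the cutoff $\chi$ equals $1$ near $0$. Since $\re\Lambda\ge|\Lambda|/\sqrt2$ and $|\Lambda|\ge k$,
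\[
\|(i\tau-\Delta)\tilde u\|^2\lesssim\int_0^\infty\big(\|\rho\Lambda^2e^{-\rho\Lambda}v\|^2+\|\Lambda e^{-\rho\Lambda}v\|^2\big)d\rho\lesssim\|\Lambda^{1/2}v\|^2\le k^{-1}\|\Lambda v\|^2 .
\]
As $\partial_n\tilde u=\Lambda v$, the second bound is \eqref{dir} for $y=u-\tilde u$.
\end{proof}

In the channel, $A$ is the orthogonal sum of its restrictions $A_j$ to the Fourier modes $e^{ij\cdot x}$, $j\in\Z^d$.

\begin{proposition}\label{res}
For all $\alpha\ge0$ and $\tau\in\R$,
\begin{equation}\label{res1}
\big(\langle\tau\rangle^{1/2}+(1-\eps)|\tau|\big)\,\|(i\tau-A)^{-1}\|\lesssim1 .
\end{equation}
In the channel, with $\tau^*=\eps|\tau|$ if $\alpha\le1$ and $\tau^*=0$ if $\alpha>1$,
\begin{equation}\label{res2}
\big||j|^2-\tau^*\big|\,\|(i\tau-A_j)^{-1}\|\lesssim1 .
\end{equation}
\end{proposition}

\begin{proof}
We estimate the resolvent of $\cA$ and use $(i\tau-A)^{-1}=\eps(i\eps\tau-\cA)^{-1}$. Let $(i\tau-\cA)U=F=(f_1,f_2,f_3)$ and $X=(B\eta,v)$. On the eigenspace $L=\kappa$, put $b=(1+\kappa^2)^{1/2}$. For any $\gamma$, the last two equations read
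\[
MX=\big(Bf_2,\ f_3-\partial_nu+(\gamma-\alpha(1+\kappa))v\big),\qquad M=\begin{pmatrix}i\tau&-b\\ b&i\tau+\gamma\end{pmatrix}.
\]
We have $\det M=b^2-\tau^2+i\tau\gamma$. If $|\arg\gamma|\le\pi/4$, its imaginary part controls $|\tau\gamma|$, so
\begin{equation}\label{matrix}
\|M^{-1}\|^{-1}\gtrsim\frac{|b^2-\tau^2|+|\tau\gamma|}{b+|\tau|+|\gamma|}.
\end{equation}

\emph{The case $\alpha\le1$.} Take $\gamma=\alpha(1+\kappa)+\Lambda$, so that $\alpha b+|\Lambda|\lesssim|\gamma|\lesssim b+|\tau|$. Treating the range $|\tau|/2\le b\le2|\tau|$ and its complement separately, we see that the right side of \eqref{matrix} is $\gtrsim|b-|\tau||+\alpha|\tau|+|\Lambda|$. By Lemma \ref{ell},
\[
\|(B-|\tau|)X\|+\alpha|\tau|\|X\|+\|\Lambda X\|\lesssim\|F\|+k^{-1}\|\Lambda v\| .
\]
The last term is absorbed for large $|\tau|$. For bounded $\tau$ it is $\lesssim\|F\|$, since the isomorphisms $i\tau-\cA:\mathcal D(\cA)\to\HH$ depend continuously on $(\alpha,\tau)$. Together with $\|u\|\lesssim k^{-2}\|F\|+\|v\|$, this gives \eqref{res1}. On a Fourier mode of the channel, the Dirichlet resolvent has norm $\lesssim(b+|\tau|)^{-1}$. Hence $\|u\|\lesssim(b+|\tau|)^{-1}\|F\|+\|v\|$, and \eqref{res2} follows because $|b-\kappa|\le1$.

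\emph{The case $\alpha>1$.} Take $\gamma=\alpha(1+\kappa)$, so that $b\le\gamma\lesssim b/\eps$. The numerator in \eqref{matrix} is $\gtrsim b^2+\tau^2+|\tau|\gamma$, and the quotient is $\gtrsim|\tau|+\eps$. By Lemma \ref{ell} and \eqref{diss},
\[
(|\tau|+\eps)\|U\|\lesssim\|F\|+k\|v\|_{H^1}\le\|F\|+\big(\alpha^{-1}k^2\|F\|\|U\|\big)^{1/2}.
\]
Since $\alpha^{-1}k^2\lesssim|\tau|+\eps$, we get $(|\tau|+\eps)\|U\|\lesssim\|F\|$, which gives \eqref{res1}. On the mode $j$, \eqref{inv} and \eqref{res1} then give $|j|^2\|U\|\lesssim\|AU\|\lesssim\|(i\tau-A)U\|$.
\end{proof}

By \eqref{res1} and a Neumann series, $(z-A)^{-1}$ is uniformly bounded for $\re z\ge-c\langle\operatorname{Im}z\rangle^{1/2}$. Moving the Laplace inversion contour to the boundary of this region gives, uniformly in $\alpha\ge0$,
\begin{equation}\label{smooth}
\|A^me^{tA}\|\le C_m\int_\R\langle\tau\rangle^me^{-ct\langle\tau\rangle^{1/2}}d\tau\le C_m'\,t^{-2m-2}e^{-ct/2}\qquad(t>0,\ m\ge0).
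\end{equation}

\section{Carleman estimate for the coupled system}\label{s3}

\subsection{Negligible quantities}

In this section and in Section \ref{s5}, $0<T\le1$, $R\ge T^{-2}$, $I=(-T,T)$, and $U$ is a solution of \eqref{adj} with
\begin{equation}\label{norm}
\|U(-2T)\|\le1,\qquad\|\eta\|_{L^2(I\times J)}\le e^{-RT}.
\end{equation}
A quantity is \emph{moderate} if it is at most $e^{C\sqrt R}$. It is \emph{negligible} if it is at most $e^{-\theta RT}$ whenever $RT^2\ge C$. Here $C\ge1$ and $\theta\in(0,1)$ must be independent of $\alpha,T,R,U$ and of auxiliary variables such as $\tau$. We write $\cN$ for any negligible quantity. Two rules are used throughout.
\begin{itemize}
\item Finite sums and positive powers of negligible quantities are negligible. So is the product of a negligible and a moderate quantity, because $\sqrt R=RT/\sqrt{RT^2}$. The numbers $R$ and $1/T$ are moderate.
\item Suppose that a function on the product of $I$, or of a fixed interval, with a fixed smooth domain is moderate in each $H^m$ and negligible in $L^2$. Then it is negligible in each $C^m$. This follows from Sobolev interpolation, whose constants are bounded by powers of $1/T$.
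\end{itemize}
By \eqref{inv} and \eqref{smooth}, each $\|A^mU\|$ and each derivative of $u$ and $\eta$ is moderate on $\overline I$.

To prove Theorem \ref{interp}, it is enough to show that
\begin{equation}\label{goal}
\|U(T)\|=\cN .
\end{equation}
Indeed, let $C,\theta$ be the constants in \eqref{goal}, let $\|U(-2T)\|=1$, and let $O=\|\eta\|_{L^2(I\times J)}$. If $O\le e^{-C/T}$, choose $R$ with $e^{-RT}=O$, or let $R\to\infty$ if $O=0$. This gives $\|U(T)\|\le O^\theta$. Otherwise $\|U(T)\|\le1\le e^{C/T}O^\theta$.

\subsection{The weight functions}

In the rest of this section, $J$ is open. Let $J_0\Subset J$ be a coordinate ball. There is $\psi\in C^\infty(\overline\Omega;\R)$ such that
\[
\nabla\psi\ne0\text{ on }\overline\Omega,\qquad\partial_n\psi<0\text{ on }\partial\Omega\setminus J_0,\qquad\nabla_{\Gamma_1}\psi\ne0\text{ on }\Gamma_1\setminus J_0 .
\]
To construct it, take a Morse function on $\Gamma_1$ whose critical points lie in $J_0$. Extend it to a Morse function on $\overline\Omega$ with negative normal derivative on $\partial\Omega$. Attach a thin collar to $\Omega$ along $J_0$, and extend the function without new critical points. Then move the critical points into the collar by a compactly supported diffeomorphism of the enlarged open manifold. This changes nothing near $\partial\Omega\setminus J_0$.

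Let $X$ be $\Omega$ or $\Gamma_1$, with its own operators $\nabla$ and $\Delta$. Put $\varphi=e^{\lambda\psi}$ and $\varrho=C_0\lambda\varphi$, where $C_0>\|\nabla^2\psi\|_\infty$ for both choices of $X$. We have $\nabla^2\varphi=\lambda^2\varphi\,d\psi\otimes d\psi+\lambda\varphi\nabla^2\psi$. We can therefore fix $\lambda$ so large that
\begin{equation}\label{convex}
\nabla^2\varphi+\varrho\,\mathrm{Id}>0,\qquad\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-\varrho|\nabla\varphi|^2>0
\end{equation}
on $\overline\Omega$ if $X=\Omega$, and on $\Gamma_1\setminus J_0$ if $X=\Gamma_1$. We set
\[
G(t)=e^{-Rt^2/(2T)},\qquad[y]_X^2=\iint_{I\times X}e^{2s\varphi}G^2|y|^2,\qquad V(\tau)=\int_Ie^{-i\tau t}G(t)U(t)\,dt,
\]
and define $[y]_{\partial X}$ in the same way. The following estimate is proved in Section \ref{s5}.

\begin{proposition}\label{high}
Under the assumptions of either part of Theorem \ref{curved}, there is a constant $K\ge1$ such that $\|V(\tau)\|=\cN$ for $|\tau|\ge KR$.
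\end{proposition}

It implies that a time derivative costs only a factor $R$ in the weighted norms.

\begin{lemma}\label{low}
Under the same assumptions, let $s=M\sqrt R$ with $M$ fixed. Let $y$ be $u$, or a linear combination with bounded constant coefficients of derivatives of $\eta$. Then
\[
[\partial_ty]_X\le(K+1)R\,[y]_X+\cN .
\]
\end{lemma}

\begin{proof}
An integration by parts shows that each $\langle\tau\rangle\|A^mV(\tau)\|$ is moderate. Generators of contraction semigroups satisfy $\|Ax\|^2\le4\|x\|\|A^2x\|$. So, by induction, each $A^mV$ is negligible on $\{|\tau|\ge KR\}$, uniformly and hence also in $L^2(d\tau)$. By \eqref{inv} and $\partial_t^mU=A^mU$, the Fourier transform $\mathcal F(\mathbf 1_IG\partial_ty)$ is negligible in $L^2(\{|\tau|\ge KR\}\times X)$. For $|\tau|\le KR$, use
\[
\mathcal F(\mathbf 1_IG\partial_ty)=i\tau\mathcal F(\mathbf 1_IGy)+\mathcal F\big(\mathbf 1_I\tfrac{Rt}TGy\big)+e^{-i\tau t}Gy\big|_{-T}^T .
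\]
The last term is negligible, and $e^{s\varphi}$ is moderate and independent of $t$. Plancherel's theorem gives the result.
\end{proof}

\subsection{Carleman estimate for a heat operator with complex coefficient}

We write $\nabla'$ for the tangential gradient on $\partial X$. All boundary terms are absent when $X=\Gamma_1$.

\begin{proposition}\label{carl}
There is $M_0$ such that, for $s\ge M_0\sqrt R$, $a\in\mathbb C$ with $|a|\le1$, and $y\in C^\infty(\overline I\times\overline X)$,
\begin{multline*}
s^3[y]_X^2+s[\nabla y]_X^2+s[\partial_ny]_{\partial X}^2\lesssim[a\partial_ty-\Delta y]_X^2+s^{-1}[\partial_ty]_X^2\\
+s^3[y]_{\partial X}^2+s[\nabla'y]_{\partial X}^2+s^{-1}[\partial_ty]_{\partial X}^2+\mathcal E(y),
\end{multline*}
where $\mathcal E(y)=e^{Cs}\big(\iint_{I\times J_0}(|y|^2+|\nabla y|^2)+e^{-RT}\|y\|_{C^1}^2\big)$.
\end{proposition}

\begin{proof}
Put $Y=e^{s\varphi}Gy$ and $a=a_1+ia_2$. Then $e^{s\varphi}G(a\partial_t-\Delta)y=(P_1+Z_1)Y+(P_2+Z_2)Y$, where
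\begin{align*}
P_1&=-\Delta-s^2|\nabla\varphi|^2,&Z_1&=ia_2\partial_t+a_1Rt/T,\\
P_2&=2s\nabla\varphi\cdot\nabla+s\Delta\varphi,&Z_2&=a_1\partial_t+ia_2Rt/T .
\end{align*}
We expand the squared norm in $L^2(I\times X)$ and drop $\|(P_2+Z_2)Y\|^2$. The operators $Z_l$ commute with $P_1$ and $P_2$. Up to terms at $t=\pm T$, which are bounded by $\mathcal E(y)$, integration by parts gives
\begin{align*}
2\re(P_1Y,P_2Y)&=\iint_{I\times X}\Big(4s\nabla^2\varphi(\nabla Y,\nabla\overline Y)+4s^3\nabla^2\varphi(\nabla\varphi,\nabla\varphi)|Y|^2+2s\re\big(\overline Y\nabla Y\cdot\nabla\Delta\varphi\big)\Big)\\
&\quad+\iint_{I\times\partial X}\Big(2s\,\partial_n\varphi\big(|\nabla Y|^2-s^2|\nabla\varphi|^2|Y|^2\big)-2\re\big(\partial_nY\,\overline{P_2Y}\big)\Big),\\
2\re(P_1Y,Z_2Y)&=-2\re\iint_{I\times\partial X}\partial_nY\,\overline{Z_2Y},\\
2\re(Z_1Y,P_2Y)&=2s\re\iint_{I\times\partial X}\partial_n\varphi\,(Z_1Y)\overline Y,\\
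2\re(Z_1Y,Z_2Y)&=-|a|^2RT^{-1}\|Y\|^2 .
\end{align*}
The remaining square satisfies
\begin{align*}
\|(P_1+Z_1)Y\|^2&\ge4s\re((P_1+Z_1)Y,\varrho Y)-4s^2\|\varrho Y\|^2\\
&\ge4s\iint_{I\times X}\varrho\big(|\nabla Y|^2-s^2|\nabla\varphi|^2|Y|^2\big)\\
&\quad-Cs\|Y\|\big(\|\nabla Y\|+\|Z_1Y\|+s\|Y\|\big)-Cs\iint_{I\times\partial X}|\partial_nY||Y| .
\end{align*}
Add these five relations. By \eqref{convex}, the main interior terms are at least $c(s^3\|Y\|^2+s\|\nabla Y\|^2)-\mathcal E(y)$. On the boundary, the coefficient of $|\partial_nY|^2$ is $-2s\partial_n\varphi$, which is at least $cs$ outside $J_0$. By Young's inequality, the boundary terms are therefore at least
\[
\iint_{I\times\partial X}\Big(cs|\partial_nY|^2-C\big(s^3|Y|^2+s|\nabla'Y|^2+s^{-1}|Z_1Y|^2+s^{-1}|Z_2Y|^2\big)\Big)-\mathcal E(y).
\]
Finally, $|Z_lY|\le e^{s\varphi}G|\partial_ty|+2R|Y|$, $R\le s^2/M_0^2$ and $R/T\le s^3/M_0^3$. For large $M_0$, the other interior terms are thus absorbed, up to $Cs^{-1}[\partial_ty]_X^2$. We return to $y$ with $e^{s\varphi}G\nabla y=\nabla Y-sY\nabla\varphi$.
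\end{proof}

\subsection{The coupled system -- Proof of Theorem \ref{interp} for curved walls}\label{s34}

Assume (a) or (b) of Theorem \ref{curved}. Let $s=M\sqrt R$ and $\delta=(K+1)/M^2$, with $M$ large. Implicit constants below do not depend on $M$, but negligible terms may. Lemma \ref{low} reads $[\partial_ty]\le\delta s^2[y]+\cN$, so the term $s^{-1}[\partial_ty]_X^2$ in Proposition \ref{carl} can be absorbed.

Let $p,q\in\mathbb C$ satisfy $p+q=1-\eps$ and $pq=\eps^2$. They are both positive or both of modulus $\eps$, so $|p|,|q|\le1$. The beam equation splits into
\[
q\partial_t\eta+L\eta=z,\qquad p\partial_tz+Lz=-\partial_nu-(1-\eps)\partial_t\eta-\eta .
\]
By \eqref{norm} and interpolation, each derivative of $\eta$ is negligible on $I\times J_0$. By \eqref{adj}, so are $u$, $\nabla'u$ and $\partial_nu$. Hence $\mathcal E(u)$, $\mathcal E(\eta)$ and $\mathcal E(z)$ are negligible.

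Put $E=s^3[\eta]_{\Gamma_1}+s^2[\nabla\eta]_{\Gamma_1}$. Proposition \ref{carl} for $u$, followed by Lemma \ref{low}, gives
\[
s[u]_\Omega+[\partial_nu]_{\Gamma_1}\lesssim s[\partial_t\eta]_{\Gamma_1}+[\nabla\partial_t\eta]_{\Gamma_1}+s^{-1}[\partial_t^2\eta]_{\Gamma_1}+\cN\lesssim\delta E+\cN .
\]
Proposition \ref{carl} for $\eta$ and then for $z$ gives
\[
E\lesssim s^{3/2}[z]_{\Gamma_1}+\cN\lesssim[\partial_nu]_{\Gamma_1}+s^2[\eta]_{\Gamma_1}+\cN\lesssim(\delta+s^{-1})E+\cN .
\]
Fix $M$ large. Then $E$ and $[u]_\Omega$ are negligible, so $G\eta$ and $Gu$ are negligible in $L^2$. Their derivatives are moderate, so $U(0)$ is negligible by interpolation. Since $\|U(T)\|\le\|U(0)\|$, we obtain \eqref{goal}. \qed

\section{Observability inequality for the coupled system}\label{s4}

\begin{proof}[Proof of Theorems \ref{main}(i) and \ref{curved}]
Let $U$ solve \eqref{adj} on $[-3T,T]$, and apply \eqref{holder} to the solution $\partial_tU=AU$. We have $\|U(T)\|\lesssim\|AU(T)\|$ by \eqref{inv}, and $\|AU(-2T)\|\lesssim T^{-4}\|U(-3T)\|$ by \eqref{smooth}. After a translation in time, this gives
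\begin{equation}\label{step}
\|U(t)\|\le e^{C/(t-t')}\|\partial_t\eta\|_{L^2((t',t)\times J)}^\theta\|U(t')\|^{1-\theta}\qquad(0<t-t'\le1).
\end{equation}
Now let $U$ be a solution on $[0,T]$, with $T\le1$, and put $O=\|\partial_t\eta\|_{L^2((0,T)\times J)}$. Let $r=1-\theta/2$ and $t_l=r^lT$. Using \eqref{step} on the intervals $(t_{l+1},t_l)$ for $l<m$, we get
\[
\|U(T)\|\le\exp\Big(\frac C{(1-r)T}\sum_{l<m}\Big(\frac{1-\theta}r\Big)^l\Big)\,O^{1-(1-\theta)^m}\|U(0)\|^{(1-\theta)^m}.
\]
The series converges. Letting $m\to\infty$ gives $K_T\le e^{C/T}$ for $T\le1$. For $T\ge1$, contractivity and \eqref{smooth} give $K_T\le\|e^{(T-1)A}\|K_1\lesssim e^{-cT}$. By \eqref{dual}, this is \eqref{upper}.
\end{proof}

\section{Estimates in time frequency}\label{s5}

\subsection{A contour deformation}

Let $\widehat U(\tau)=\int_Ie^{-i\tau t}U\,dt$ and $\Theta(\xi)=(T/2\pi R)^{1/2}e^{-T\xi^2/(2R)}$. Since $G(t)=\int_\R\Theta(\xi)e^{-i\xi t}d\xi$ and $U'=AU$,
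\begin{gather}
\Big\|V(\tau)-\int_{-R}^R\Theta(\xi)\widehat U(\tau+\xi)\,d\xi\Big\|=\cN,\label{conv}\\
(i\tau-A)\widehat U(\tau)=e^{i\tau T}U(-T)-e^{-i\tau T}U(T).\label{ends}
\end{gather}
If $|\xi|=R$ and $y=\pm\operatorname{Im}\xi\ge0$, then $|\Theta(\xi)e^{\pm i\xi T}|\le e^{-RT/2+Ty^2/R-Ty}\le e^{-RT/2}$. Replacing $[-R,R]$ by a half circle, we get
\begin{equation}\label{contour}
\Big\|\int_{-R}^R\Theta(\xi)e^{\pm i\xi T}f(\xi)\,d\xi\Big\|\le\pi Re^{-RT/2}\sup_{|\xi|\le R}\|f(\xi)\|
\end{equation}
for every vector-valued $f$ holomorphic near the disc $|\xi|\le R$.

If $\|(i\tau-A)^{-1}\|\le1/(2R)$, then $(i\tau+i\xi-A)^{-1}$ is holomorphic near this disc and bounded by $1$ on it. Therefore
\begin{equation}\label{gap}
\|(i\tau-A)^{-1}\|\le\frac1{2R}\quad\Longrightarrow\quad\|V(\tau)\|=\cN .
\end{equation}
In the channel, the same holds after projection onto any set of Fourier modes. By \eqref{res1}, $V(\tau)$ is negligible unless
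\begin{equation}\label{range}
|\tau|\le CR^2\qquad\text{and}\qquad(1-\eps)|\tau|\le CR .
\end{equation}

\subsection{Reduction to a wave equation -- Proof of Proposition \ref{high}}

If $\alpha\ge\alpha_0$ and $K$ is large, no $\tau$ with $|\tau|\ge KR$ satisfies \eqref{range}. This settles case (a).

Assume GCC. By the observability theorem for waves \cite{RT,BLR} and Duhamel's formula, there is $S\ge1$ such that smooth functions $y(\sigma,x)$ on $\R\times\Gamma_1$ satisfy
\begin{equation}\label{wave}
\|y(0)\|_{H^1}+\|\partial_\sigma y(0)\|\lesssim\|\partial_\sigma y\|_{L^2((0,S)\times J)}+\|(\partial_\sigma^2+L+1)y\|_{L^2((0,S)\times\Gamma_1)}.
\end{equation}
By complex conjugation, it suffices to consider $\tau\ge KR$ satisfying \eqref{range}. Put $k=\sqrt{\eps\tau}$ and $\delta=K^{-1/2}$, with $K$ large. Implicit constants below do not depend on $K$, but negligible terms may. We have
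\[
\alpha\lesssim R/\tau\le\delta^2,\qquad1\le\sqrt R\lesssim\delta k,\qquad k\lesssim R .
\]

\paragraph{Step 1. A new evolution variable.}
Let $r=i+O(\alpha)$ be a root of $r^2+\alpha r+1$. The other root is $\bar r$. For complex $|\xi|\le R$, put $\mu(\xi)=k(i/r)^{1/2}(1+\xi/\tau)^{1/2}$. Then $r\mu^2=i\eps(\tau+\xi)$ and $|\mu-k|\lesssim R/k\lesssim\delta\sqrt R$. So, for large $K$,
\begin{equation}\label{mu}
|\mu(\xi)-k|\le\sqrt R/4 .
\end{equation}
Set $D=-i\partial_\sigma$ and
\begin{gather*}
W(\sigma)=\int_{-R}^Re^{i\sigma\mu(\xi)}\Theta(\xi)\widehat U(\tau+\xi)\,d\xi\in\mathcal D(\cA),\\
m(\sigma)=T^{-1/2}\int_{-S}^Se^{-(\sigma-\sigma_0)^2/T}d\sigma_0,\qquad\wn Y^2=\int_\R m(\sigma)\|Y(\sigma)\|^2d\sigma .
\end{gather*}
The weight $m$ is even, decreasing on $\R_+$ and comparable to $1$ on $[-S,S]$. It satisfies $m'\le-4m$ on $[S+2,\infty)$. Hence
\begin{equation}\label{weight}
m(\sigma)\lesssim e^{-4|\sigma-\sigma'|}m(\sigma')\qquad\text{for $\sigma'$ between $0$ and $\sigma$.}
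\end{equation}
By \eqref{ends}, \eqref{contour} and \eqref{mu}, the function $(rD^2-\cA)W$ and each of its derivatives are bounded by a moderate multiple of $e^{\sqrt R|\sigma|/4-RT/2}$. Also, $\int me^{\sqrt R|\sigma|/2}d\sigma$ is at most a moderate multiple of $e^{RT/16}$. These functions are therefore negligible in the norm $\wn\cdot$.

Write $W=(\mathsf u,\mathsf e,\mathsf v)$ and $f=\partial_n\mathsf u+\alpha\mathsf v+\mathsf e$. Up to such negligible errors,
\begin{equation}\label{approx}
rD^2\mathsf u\equiv\Delta\mathsf u,\qquad rD^2\mathsf e\equiv\mathsf v,\qquad rD^2\mathsf v+\alpha L\mathsf v+L^2\mathsf e\equiv-f .
\end{equation}
Apply $D^2$ to the last relation, and use $r+\bar r=-\alpha$ and $r\bar r=1$. This gives
\begin{equation}\label{factor}
(rD^2-\bar rL)\mathsf q\equiv-D^2f,\qquad\text{where }\mathsf q=(D^2-L)\mathsf v .
\end{equation}

\paragraph{Step 2. The operator $D$ is close to $k$.}
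Let $Y(\sigma)=\int_{-R}^Re^{i\sigma\mu(\xi)}y(\xi)d\xi$, where $y$ takes values in a Hilbert space and $\sup\|y\|$ is moderate. We claim that
\begin{equation}\label{bern}
\wn{(D-k)Y}\lesssim\delta k\wn Y+\cN,\qquad\wn{(D^2-k^2)Y}\lesssim\delta k^2\wn Y+\cN .
\end{equation}
Fix $|\sigma_0|\le S$ and put $\chi=e^{-(\sigma-\sigma_0)^2/(2T)}$. Then
\[
\chi(D-k)Y=(D-k)(\chi Y)-iT^{-1}(\sigma-\sigma_0)\chi Y .
\]
By \eqref{mu}, up to moderate factors, $\chi Y$ is bounded by $e^{-(\sigma-\sigma_0)^2/(4T)}$ when $|\sigma-\sigma_0|\ge T\sqrt R$. Likewise, its Fourier transform at $k+\nu$ is bounded by
\[
\sup_\xi\big|e^{-T(k+\nu-\mu(\xi))^2/2}\big|\le e^{-T\nu^2/4}\qquad\text{when }|\nu|\ge\sqrt R .
\]
Both tails are negligible, so $\|\chi(D-k)Y\|\le2\sqrt R\|\chi Y\|+\cN$ in $L^2(d\sigma)$. Squaring and integrating in $\sigma_0$ gives the first inequality. The second follows by applying the first to $(D+k)Y$ and to $Y$.

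\paragraph{Step 3. The fluid acts as a constant coefficient.}
In this step we omit the terms $\cN$. From \eqref{approx} and \eqref{bern} we get $k^2\wn{\mathsf e}\lesssim\wn{\mathsf v}$ and $\wn{(ik^2-\Delta)\mathsf u}\lesssim\delta k^2\wn{\mathsf u}$. Apply Lemma \ref{ell} with $k^2$ in place of $\tau$, so that $\Lambda=(1+ik^2+L)^{1/2}$. For small $\delta$, it gives
\begin{equation}\label{rest}
k^{1/2}\wn{\mathsf u}+k^2\wn{\mathsf e}\lesssim\wn{\mathsf v},\qquad\wn{f-\Lambda\mathsf v}\lesssim\delta\wn{\Lambda\mathsf v}.
\end{equation}
By \eqref{factor} and \eqref{bern},
\[
\wn{i(k^2+L)\mathsf q+k^2f}\lesssim\delta\wn{(k^2+L)\mathsf q}+\delta k^2\wn f .
\]
After absorption, the left side is $\lesssim\delta k^2\wn f$. Together with \eqref{rest}, this yields
\begin{equation}\label{reduced}
\wn{(D^2-L-\Phi(L))\mathsf v}\lesssim\delta\wn{\Lambda\mathsf v},\qquad\Phi(\kappa)=\frac{ik^2(1+ik^2+\kappa)^{1/2}}{k^2+\kappa}.
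\end{equation}
We have $|\Phi(L)|\le|\Lambda|\lesssim k+|L-k^2|/k$. So \eqref{reduced} and \eqref{bern} give
\[
\wn{(L-k^2)\mathsf v}\lesssim\delta k^2\wn{\mathsf v},\qquad\wn{\Lambda\mathsf v}\lesssim k\wn{\mathsf v}.
\]
Moreover $|\Phi'|\lesssim1/k$ on $\R_+$, and $\Phi(k^2)=2ak+O(1/k)$ with $a=\frac i4\sqrt{1+i}$. Hence $\wn{(\Phi(L)-2aD)\mathsf v}\lesssim\delta k\wn{\mathsf v}$. Restoring the negligible terms, we have shown that
\begin{equation}\label{source}
F:=\big((D-a)^2-L-1\big)\mathsf v\quad\text{satisfies}\quad\wn F\lesssim\delta k\wn{\mathsf v}+\cN .
\end{equation}

\paragraph{Step 4. Observation.}
The function $y=e^{-ia\sigma}\mathsf v$ solves $(\partial_\sigma^2+L+1)y=-e^{-ia\sigma}F$. By \eqref{norm} and interpolation in time, $v=\eps\partial_t\eta$ is negligible in $L^2(I\times J)$. The definition of $W$ then shows that $\partial_\sigma y$ is negligible in $L^2((0,S)\times J)$. Since $|a|\le1$, inequality \eqref{wave} and the energy estimate give
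\[
\|D\mathsf v(\sigma)\|\lesssim e^{|\sigma|}\big(\wn F+\cN\big)+\Big|\int_0^\sigma e^{|\sigma-\sigma'|}\|F(\sigma')\|\,d\sigma'\Big| .
\]
By \eqref{weight} and Young's convolution inequality, $\wn{D\mathsf v}\lesssim\wn F+\cN$. With \eqref{bern} and \eqref{source}, we obtain
\[
k\wn{\mathsf v}\lesssim\delta k\wn{\mathsf v}+\cN .
\]
Fix $K$ large. Then $\wn{\mathsf v}$ is negligible, and so are $\wn{\mathsf u}$ and $\wn{\mathsf e}$ by \eqref{rest}. Each derivative of $W$ is moderate on $[-S,S]$, so $W(0)$ is negligible by interpolation. By \eqref{conv}, so is $V(\tau)$. \qed

\subsection{The channel -- End of the proof of Theorem \ref{interp}}

\begin{lemma}\label{shell}
Let $J$ be as in Theorem \ref{main}(i). There is $C$ such that, for all $\nu\ge0$ and $\rho\ge1$,
\[
f=\sum_{||j|^2-\nu|\le\rho^2}c_je^{ij\cdot x}\quad\Longrightarrow\quad\max_j|c_j|\le e^{C\rho}\|f\|_{L^2(J)} .
\]
\end{lemma}

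\begin{proof}
\emph{The case $d=1$.} The sum has at most $5\rho$ terms. Nazarov's inequality \cite{Na} states that a trigonometric polynomial with $N$ terms satisfies $\sum|c_j|\le(C/|E|)^{N-1}\sup_E|f|$ for each $E\subset\T$ of positive measure. Apply it to the subset of $J$ where $|f|^2\le2\|f\|_{L^2(J)}^2/|J|$, whose measure is at least $|J|/2$.

\emph{The case $d\ge2$.} After a translation, $J$ contains a small cube $[-r,r]^d$. Put $c_*=r/(4\sqrt d)$ and $\delta=c_*/(8d)$. Let $|c_{j_0}|$ be the largest coefficient. We construct a test function on the cube that isolates it.

Let $E\ne\{0\}$ be a rational subspace of $\R^d$. By Minkowski's convex body theorem there is $C_E$ such that, for each unit vector $e\in E$ and each $\beta\in(0,1)$, some nonzero $q\in E\cap\Z^d$ satisfies
\[
|q|\le C_E\beta^{-d},\qquad\operatorname{dist}(q,\R e)\le\beta/2 .
\]
Fix $\beta_E\in(0,1)$ with $\beta_E\big(1+\log(1+C_E\beta_E^{-d-1})\big)\le\delta$.

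Start from $E_1=\R^d$. For $i=1,\dots,d$, write the orthogonal projection of $2j_0$ on $E_i$ as $b_ie_i$, with $b_i\ge0$ and $e_i\in E_i$ a unit vector. Choose $q_i$ as above for $e_i$ and $\beta_i=\beta_{E_i}$, and set $E_{i+1}=E_i\cap q_i^\perp$. Then $E_{d+1}=\{0\}$. Only finitely many sequences $(E_i,q_i)$ can occur as $j_0$ varies. So there is $M$, independent of $f,\nu,\rho$ and as large as we wish, with $6|q_i|\le M\beta_i$ for all $i$. Among the $d+1$ numbers $M^{2l+1}\rho$, $0\le l\le d$, choose one, $H$, such that no $b_i$ lies in $(H/M,MH)$. Define
\[
P(z)=\prod_{i=1}^d\ \prod_{1\le l\le\beta_iH}\Big(1-\frac{(q_i\cdot z)^2}{l^2}\Big).
\]

We claim that $P(z)=0$ if $z=j-j_0$ for a frequency $j$ of $f$ and $0<|z|\le H$. Take $i$ with $z\in E_i\setminus E_{i+1}$. Then
\[
\big||z|^2+b_i\,e_i\cdot z\big|\le2\rho^2\le2H^2/M^2 .
\]
If $b_i\ge MH$, this gives $|e_i\cdot z|\le3H/M$. If $b_i\le H/M$, it gives $|z|\le2H/M$. In both cases, $|q_i\cdot z|\le3|q_i|H/M+\beta_iH/2\le\beta_iH$. Since $q_i\cdot z$ is a nonzero integer, the claim follows.

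From $\prod_{l\le m}(1+t/l)\le(e(1+t/m))^m$ and the choice of $\beta_i$, we get $|P(z)|\le(e(1+|z|/H))^{c_*H/4}$ on $\R^d$. Put
\[
Q(z)=P(z)\prod_{l=1}^d\Big(\frac{\sin az_l}{az_l}\Big)^{\lfloor c_*H\rfloor},\qquad a=\frac{4\sqrt d}H .
\]
For $|z|\ge H$ we have $\max_l|az_l|\ge2+2|z|/H$, and so $|Q(z)|\le(2+2|z|/H)^{-c_*H/4}$ if $H$ is large. Since $H\ge M$, a large choice of $M$ ensures
\[
Q(0)=1,\qquad\sum_{z\in\Z^d,\ |z|>H}|Q(z)|\le\frac12,\qquad\|Q\|_{L^2(\R^d)}\le e^{CH}.
\]
By the Paley--Wiener theorem, $Q(z)=\int\chi(x)e^{iz\cdot x}dx$, with $\chi$ supported in $[-r,r]^d$ and $\|\chi\|\le e^{CH}$. Hence
\[
\tfrac12|c_{j_0}|\le\Big|\sum_jc_jQ(j-j_0)\Big|=\Big|\int\chi fe^{-ij_0\cdot x}dx\Big|\le e^{CH}\|f\|_{L^2(J)} .
\]
As $H\le M^{2d+1}\rho$, the lemma follows.
\end{proof}

We now prove \eqref{goal} under the assumptions of Theorem \ref{main}(i). Let $V_2(\tau)$ be the second component of $V(\tau)$. It is negligible in $L^2(J)$ by \eqref{norm}. We show that it is negligible in $L^2(\T^d)$ for all $\tau$.

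By \eqref{range}, we may assume that $|\tau|\le CR^2$. Let $\Pi$ be the projection onto the modes with $||j|^2-\tau^*|\le C'R$. The number of these modes is moderate. If $C'$ is large, $(1-\Pi)V(\tau)$ is negligible by \eqref{res2} and \eqref{gap}. So $\Pi V_2(\tau)$ is negligible in $L^2(J)$. By Lemma \ref{shell} with $\rho^2=C'R$, it is negligible in $L^2(\T^d)$, as claimed.

Since $\langle\tau\rangle\|V(\tau)\|$ is moderate, Plancherel's theorem now gives $\|G\eta\|_{L^2(I\times\T^d)}\le e^{-\theta RT}$ for some $\theta\in(0,1)$ and large $RT^2$. Put $T'=\sqrt\theta\,T$. On $(-T',T')$ we have $G\ge e^{-\theta RT/2}$, so $\eta$ is negligible in $L^2((-T',T')\times\T^d)$. The whole wall satisfies GCC, and \eqref{holder} was proved for it in Section \ref{s34}. Applied with $T'$, it gives $\|U(T)\|\le\|U(T')\|=\cN$. \qed

\section{Lower bounds for the cost}\label{s6}

Denote by $y\in(0,1)$ the vertical variable. For $\kappa\in\mathbb C$, let $\cA_\kappa$ be the operator on $L^2(0,1)\times\mathbb C^2$ obtained from $\cA$ by replacing $L$ with $\kappa$ and $\Delta$ with $\partial_y^2-\kappa$. For real $\kappa\ge0$, we use the squared norm $\|u\|^2+b^2|\eta|^2+|v|^2$, where $b=(1+\kappa^2)^{1/2}$.

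\subsection{A wave packet -- Proof of Theorem \ref{main}(ii)}

Let $U_\kappa(t)=(u_\kappa,\eta_\kappa,v_\kappa)=e^{t\cA_\kappa/\eps}(0,1,0)$. It is entire in $\kappa$, since $\cA_\kappa-\cA_0$ is bounded and polynomial in $\kappa$.

\paragraph{Step 1. A lower bound for real $\kappa\ge0$.}
The operator $\cA_\kappa$ is self-adjoint for the form $(\mathcal JU,U)=b^2|\eta|^2-\|u\|^2-|v|^2$, which has exactly one positive square. By Pontryagin's theorem \cite{Po}, such an operator has an eigenvector $\Psi$ with $(\mathcal J\Psi,\Psi)\ge0$. Let $z$ be its eigenvalue, and normalize $\Psi$ by $\eta=1$, so that $v=z$. Then $|z|\le b$ and $\|\Psi\|^2\le2b^2$. By \eqref{diss}, $\alpha b|z|^2\le2b^2|z|$. Hence $|z|/\eps\le3b$. Since $\cA_\kappa^*\mathcal J\Psi=z\mathcal J\Psi$, we have $|(U_\kappa(T),\mathcal J\Psi)|=b^2e^{T\re z/\eps}$. Thus
\begin{equation}\label{slow}
\|U_\kappa(T)\|\ge2^{-1/2}\,b\,e^{-3bT}.
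\end{equation}

\paragraph{Step 2. An upper bound for complex $\kappa$.}
Let $\rho\ge1$ and $|\kappa-\rho^2|\le\rho^2/2$. The quantity $E=\|u_\kappa\|^2+|v_\kappa|^2+\rho^4|\eta_\kappa|^2$ satisfies
\[
E'+(1-\eps)\rho^2|\eta_\kappa'|^2\le C\rho^4|\eta_\kappa||\eta_\kappa'| .
\]
Add $\rho^2|v_\kappa|^2=\eps^2\rho^2|\eta_\kappa'|^2$ to both sides, and note that $1-\eps+\eps^2\ge3/4$. We get $E'+\frac12\rho^2|\eta_\kappa'|^2\le C\rho^2E$, and so $\|\eta_\kappa'\|_{L^2(0,T)}\lesssim\rho e^{C\rho^2T}$.

The function $\eps^{-1}u_\kappa(\cdot,y)$ is obtained from $\eta_\kappa'$ by the causal Laplace multiplier $\sinh(\mu y)/\sinh\mu$, with $\mu=(\kappa+\eps z)^{1/2}$. For $\re z\ge0$ we have $\re\mu\ge\rho/2$. Therefore
\begin{equation}\label{layer}
\|\eps^{-1}u_\kappa(\cdot,y)\|_{L^2(0,T)}\lesssim\rho\,e^{C\rho^2T-\rho(1-y)/2}\qquad(0\le y\le1).
\end{equation}
At $y=1$, the left side is $\|\eta_\kappa'\|_{L^2(0,T)}$.

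\paragraph{Step 3. Superposition.}
After a translation in $x\in[-\pi,\pi]^d$, the sets $\omega$ and $J$ avoid $\{|x|_\infty<r,\ y>1-r\}$ for some $r>0$. For an integer $N\ge1$, let
\[
\phi(x)=\prod_{l=1}^d\cos^{2N}(x_l/2)=\sum_{|j|_\infty\le N}c_je^{ij\cdot x},\qquad c_j\ge0,\quad\sum c_j=1 .
\]
There is $C_0\ge1$ such that
\begin{equation}\label{tail}
|\partial^\gamma\phi(x)|\le(C_0N)^{|\gamma|}e^{-cN}\qquad\text{for }|x|_\infty\ge r\text{ and all multi-indices }\gamma .
\end{equation}
Indeed, take $l$ with $|x_l|\ge r$. If $\gamma_l\le N$, use Cauchy's estimate in $x_l$ on a disc of fixed radius where $|\cos^2(x_l/2)|\le e^{-c}$. If $\gamma_l>N$, use Bernstein's bound $N^{\gamma_l}\le(eN)^{\gamma_l}e^{-N}$. Use Bernstein's bound in the other variables.

Fix an integer $M\ge16dC_0$. Put $\rho=MN$, $j_0=(\rho,0,\dots,0)$ and $\kappa(j)=\sum_l(j_{0,l}+j_l)^2$. Then $|\kappa(j)-\rho^2|\le\rho^2/2$ for all $j\in\mathbb C^d$ with $|j|_\infty\le2C_0N$. Consider the solution
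\[
U=\sum_jc_je^{i(j_0+j)\cdot x}\,U_{\kappa(j)}
\]
of \eqref{adj}. By \eqref{slow}, $\|U(T)\|\gtrsim N^{-d/2}e^{-CN^2T}$. We claim that
\begin{equation}\label{small}
\|\eps^{-1}u(\cdot,x,y)\|_{L^2(0,T)}\lesssim Ne^{CN^2T-cN}\qquad\text{on }\omega\cup J .
\end{equation}
For $y\le1-r$, this follows from \eqref{layer}. For $|x|_\infty\ge r$, expand $\eps^{-1}u_{\kappa(j)}(\cdot,y)=\sum_\gamma a_\gamma j^\gamma$ in $L^2(0,T)$. By \eqref{layer} and Cauchy's estimates, $\|a_\gamma\|\lesssim Ne^{CN^2T}(2C_0N)^{-|\gamma|}$. Since $\eps^{-1}u=e^{ij_0\cdot x}\sum_\gamma a_\gamma(-i\partial)^\gamma\phi$, the claim follows from \eqref{tail}.

Inserting $U$ in \eqref{obs}, we find $c_1,C_1>0$ such that $K_T\ge c_1e^{c_1N-C_1N^2T}$ for every $N\ge1$. The choice $N=\lceil c_1/(4C_1T)\rceil$ gives $K_T\ge ce^{c/T-CT}$ for all $T>0$. We conclude by \eqref{dual}. \qed

\subsection{A trapped geodesic -- Proof of Proposition \ref{sphere}}

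Let $\alpha=0$ and $\kappa=l(l+1)$. Each root $z$ of
\[
z^2+b^2+z\mu\coth\mu=0,\qquad\mu=(z+\kappa)^{1/2},
\]
is an eigenvalue of $\cA_\kappa$, with eigenvector $(z\sinh(\mu y)/\sinh\mu,\,1,\,z)$. For large $l$, the last term of the equation is holomorphic and bounded by $2bl$ on the disc $|z-ib|\le3l$. On the boundary of this disc, $|z^2+b^2|\ge3bl$. By Rouch\'e's theorem and \eqref{diss}, there is a root with $-3l\le\re z\le0$.

Let $Y_l$ be the normalized spherical harmonic proportional to $(x_1+ix_2)^l$. Since $\overline J$ avoids the equator, $\|Y_l\|_{L^2(J)}\le Ce^{-cl}$. The solution with $\eta=e^{zt}Y_l$ satisfies
\[
\|U(T)\|\ge|z|e^{-3lT},\qquad\|\partial_t\eta\|_{L^2((0,T)\times J)}\le C\sqrt T\,|z|e^{-cl}.
\]
Letting $l\to\infty$ shows that $K_T=\infty$ for $T<c/3$. \qed

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}\small
\bibitem{AM} N. Anantharaman, F. Maci\`a, Semiclassical measures for the Schr\"odinger equation on the torus, \emph{J. Eur. Math. Soc.} 16 (2014).
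\bibitem{AE} S. Avdonin, J. Edward, Boundary null-controllability for the beam equation with classical structural damping, arXiv:2605.14371.
\bibitem{AEI} S. Avdonin, J. Edward, S. Ivanov, Null-controllability for the beam equation with structural damping. Part 1. Distributed control, arXiv:2401.14987.
\bibitem{BDZ} M. Badra, J. Dard\'e, E. Zongo, Controllability of a fluid-structure interaction system governed by the heat and damped beam equations, arXiv:2506.16880.
\bibitem{BaT} M. Badra, T. Takahashi, Gevrey regularity for a system coupling the Navier--Stokes system with a beam equation, \emph{SIAM J. Math. Anal.} 51 (2019).
\bibitem{BLR} C. Bardos, G. Lebeau, J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992).
\bibitem{BT22} R. Buffe, T. Takahashi, Controllability of a simplified fluid-structure interaction system, arXiv:2109.00490.
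\bibitem{BT23} R. Buffe, T. Takahashi, Controllability of a fluid-structure interaction system coupling the Navier--Stokes system and a damped beam equation, \emph{C. R. Math.} 361 (2023).
\bibitem{BT25} R. Buffe, T. Takahashi, Controllability with one scalar control of a system of interaction between the Navier--Stokes system and a damped beam equation (2025).
\bibitem{FI} A. Fursikov, O. Imanuvilov, \emph{Controllability of Evolution Equations}, Seoul National University, 1996.
\bibitem{Ja} S. Jaffard, Contr\^ole interne exact des vibrations d'une plaque rectangulaire, \emph{Portugal. Math.} 47 (1990).
\bibitem{LY} K. Le Balc'h, J. Yu, Quantitative observability of the Schr\"odinger equation in the torus from open sets, arXiv:2605.02480.
\bibitem{Le} G. Lebeau, Contr\^ole de l'\'equation de Schr\"odinger, \emph{J. Math. Pures Appl.} 71 (1992).
\bibitem{Mi04} L. Miller, How violent are fast controls for Schr\"odinger and plate vibrations?, \emph{Arch. Ration. Mech. Anal.} 172 (2004).
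\bibitem{Mi06} L. Miller, Non-structural controllability of linear elastic systems with structural damping, \emph{J. Funct. Anal.} 236 (2006).
\bibitem{Mi10} L. Miller, A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups, \emph{Discrete Contin. Dyn. Syst. B} 14 (2010).
\bibitem{Mitra} S. Mitra, Carleman estimate for an adjoint of a damped beam equation and an application to null controllability, arXiv:1904.07038.
\bibitem{Na} F. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, \emph{Algebra i Analiz} 5 (1993).
\bibitem{PW} K. D. Phung, G. Wang, An observability estimate for parabolic equations from a measurable set in time and its applications, \emph{J. Eur. Math. Soc.} 15 (2013).
\bibitem{Po} L. S. Pontryagin, Hermitian operators in spaces with indefinite metric, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 8 (1944).
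\bibitem{RT} J. Rauch, M. Taylor, Exponential decay of solutions to hyperbolic equations in bounded domains, \emph{Indiana Univ. Math. J.} 24 (1974).
\bibitem{Ro} L. Robbiano, Fonction de co\^ut et contr\^ole des solutions des \'equations hyperboliques, \emph{Asymptotic Anal.} 10 (1995).
\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, \emph{Comm. Partial Differential Equations} 20 (1995).
\bibitem{TW} M. Tucsnak, G. Weiss, \emph{Observation and Control for Operator Semigroups}, Birkh\"auser, 2009.
\end{thebibliography}

\end{document}
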